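\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\spb}{\mathrm{s}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{setting}[definition]{Setting}
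\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\title[Robust eventual positivity]{Robust eventual positivity and the boundary Harnack principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the real elliptic operators of arbitrary order, with continuous coefficients and Dirichlet conditions on a bounded Lipschitz domain, whose semigroups stay eventually positive under small perturbations of the same strength as the generator. This happens if and only if the leading eigenvalue is simple and dominant and the leading eigenfunctions satisfy a scale-invariant boundary Harnack principle. Intrinsic ultracontractivity and uniform eventual positivity then survive measurable changes of the top-order coefficients, Hardy-type and non-local terms, and bi-Lipschitz deformations of the domain. No symmetry is assumed. As an application, we show that a robustly eventually positive clamped plate can have a corner of opening $\omega$ precisely when $\omega$ exceeds the critical angle $\omega_*\approx146.3^\circ$.
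\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

A model for the problems treated here is the fourth-order heat equation
\[
\begin{aligned}
\partial_t u&=-\Delta^2u &&\text{on }(0,\infty)\times\Omega,\\
u=\partial_\nu u&=0 &&\text{on }(0,\infty)\times\partial\Omega
\end{aligned}
\]
with initial value $u_0\ge0$. Its solutions may change sign. If $\Omega$ is a ball, however, they are positive after a time that does not depend on $u_0$. The theory of \emph{eventually positive semigroups} \cite{DGKa,DGKb,DGb} traces this back to two facts, both expressed through the distance $d$ to the boundary: the semigroup maps $L^2(\Omega)$ into the ideal of functions bounded by a multiple of $d^2$, and the leading eigenfunction is bounded below by a positive multiple of $d^2$.

It is natural to ask whether eventual positivity survives a small change of the equation. Daners and Gl\"uck \cite{DGa} showed that it can be fragile, and proved stability under certain small bounded positive perturbations. Arora and Mui \cite[Theorem~5.1]{AM} treated self-adjoint generators and symmetric Miyadera--Voigt perturbations that are compatible with a fixed ideal. Their hypotheses keep the boundary behaviour of the leading eigenfunction unchanged. A perturbation as strong as the generator, such as a rough change of the top-order coefficients or a Lipschitz deformation of the domain, can alter the rate at which that eigenfunction vanishes, so that no fixed ideal is available. We determine exactly when eventual positivity withstands such perturbations.

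Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, let $m\ge1$, and put $V\coloneqq H^m_0(\Omega)$. We consider the operator $L\colon V\to V'$,
\[
Lv\coloneqq\sum_{\abs\alpha,\abs\beta\le m}(-1)^{\abs\alpha}\partial^\alpha(a_{\alpha\beta}\partial^\beta v),
\]
where $a_{\alpha\beta}\in C(\R^n;\R)$ and $\sum_{\abs\alpha=\abs\beta=m}a_{\alpha\beta}(x)\xi^{\alpha+\beta}>0$ for all $x$ and all real $\xi\ne0$. We denote by $\calB_\eps$ the set of operators
\[
Bv=\sum_{\abs\alpha,\abs\beta\le m}(-1)^{\abs\alpha}\partial^\alpha(b_{\alpha\beta}\partial^\beta v)+\int_\Omega k(\,\cdot\,,y)v(y)\dd y
\]
with real measurable $b_{\alpha\beta}$ and $k$ such that
\begin{equation}\label{eq:class}
\abs{b_{\alpha\beta}}\le\eps\, d^{\abs\alpha+\abs\beta-2m},\qquad \abs{k}\le\eps\, D^{-n-2m},
\end{equation}
where $D(x,y)\coloneqq d(x)+d(y)+\abs{x-y}$. The integral operators in $\calB_\eps$, for which all $b_{\alpha\beta}$ vanish, form the subset $\calK_\eps$. The bounds \eqref{eq:class} scale exactly like the principal part of $L$, and they allow all sufficiently small bounded coefficients and kernels. By Hardy's inequality, $B$ is relatively form-bounded with bound $O(\eps)$. So for small $\eps$ the part $A_B$ of $-(L+B)$ in $L^2(\Omega)$ generates an analytic semigroup $(T_B(t))_{t\ge0}$. We write $A\coloneqq A_0$.

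The size of $v\in V$ on the ball $U_r(z)$ about a point $z\in\partial\Omega$ is measured by
\[
\norm v_{z,r}\coloneqq r^{m-n/2}\norm{\nabla^mv}_{L^2(\Omega\cap U_r(z))}.
\]
We put $R\coloneqq2\diam\Omega$.

\begin{definition}\label{def:bhp}
A real eigenfunction $\varphi\in V$, $L\varphi=\lambda\varphi$, has the \emph{boundary Harnack property} if there are $C\ge1$ and $\gamma\in(0,1]$ such that the following hold for all $z\in\partial\Omega$ and $0<\rho\le r\le R$.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} $\norm\varphi_{z,2d(x)}\le C\varphi(x)$ for all $x\in\Omega$ with $\abs{x-z}=d(x)$.
\item\label{H2} $\norm\varphi_{z,r}\le C(r/\rho)^{2m-\gamma}\norm\varphi_{z,\rho}$.
\item\label{H3} Every real $v\in V$ with $Lv=\lambda v$ in $\Omega\cap U_r(z)$ satisfies
\[
\min_{q\in\R}\frac{\norm{v-q\varphi}_{z,\rho}}{\norm\varphi_{z,\rho}}\le C\Big(\frac\rho r\Big)^\gamma\frac{\norm v_{z,r}}{\norm\varphi_{z,r}}.
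\]
\end{enumerate}
\end{definition}

Condition \ref{H1} is a Harnack inequality for $\varphi$, and \ref{H2} says that $\varphi$ vanishes to an order below that of $L$. Together they imply $\varphi>0$ in $\Omega$. Condition \ref{H3} is the integral form of H\"older continuity of $v/\varphi$ at the boundary.

\begin{theorem}\label{thm:main}
The following assertions are equivalent.
\begin{enumerate}[\upshape(i)]
\item There is $\eps>0$ such that $T_K$ is individually eventually positive for every $K\in\calK_\eps$.
\item The spectral bound $\spb(A)$ is a dominant and algebraically simple eigenvalue, and both $A$ and $A^*$ have a corresponding eigenfunction with the boundary Harnack property.
\item There are $\eps,b,N,C>0$ such that, for every $B\in\calB_\eps$, the operators $A_B$ and $A_B^*$ have eigenfunctions $\varphi_B>0$ and $\psi_B>0$ for the eigenvalue $\spb(A_B)$, and $T_B(t)$ has an integral kernel $\Gamma_B(t,\cdot,\cdot)$ with
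\begin{equation}\label{eq:kernel}
\left|\frac{e^{-t\spb(A_B)}\,\Gamma_B(t,x,y)}{\varphi_B(x)\psi_B(y)}-1\right|\le C(1+t^{-N})e^{-bt}
\end{equation}
for all $t>0$ and almost all $x,y\in\Omega$.
\end{enumerate}
\end{theorem}

If these assertions hold, we call $L$ \emph{robustly eventually positive} on $\Omega$. For small $t$, estimate \eqref{eq:kernel} is intrinsic ultracontractivity in the sense of Davies and Simon \cite{DS}, for a kernel that need not be positive or symmetric. For large $t$, it makes all the kernels $\Gamma_B$ positive after one common time. In particular, (iii) implies (i). The content of the theorem is that the qualitative assumption (i), which involves only integral operators, forces a boundary regularity theory at every scale, and that this in turn controls perturbations of the top-order coefficients. It controls deformations of the domain as well.

\begin{corollary}\label{cor:main}
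\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $L$ is robustly eventually positive on $\Omega$, then it is so on $\Phi(\Omega)$ whenever $\norm{\Phi-\mathrm{id}}_{W^{1,\infty}(\R^n)}$ is sufficiently small.
\item If $\partial\Omega$ and the coefficients of $L$ are smooth, then $L$ is robustly eventually positive if and only if $\spb(A)$ is a dominant and algebraically simple eigenvalue for which $A$ and $A^*$ have eigenfunctions $\varphi\succeq d^m$ and $\psi\succeq d^m$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} does not require a nearly flat boundary, and it leads to a sharp result for plates with corners. A planar domain has a \emph{corner of opening} $\omega$ if it agrees with a sector of that opening near the vertex. Let $\omega_*\approx146.3^\circ$ be the solution in $(0,\pi)$ of
\[
\frac{\sin\omega_*}{\omega_*}=-\min_{x>0}\frac{\sin x}{x}.
\]

\begin{theorem}\label{thm:corner}
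Let $\omega\in(0,2\pi)$. There exists a bounded Lipschitz domain in $\R^2$ with a corner of opening $\omega$ on which $\Delta^2$ is robustly eventually positive if and only if $\omega>\omega_*$.
\end{theorem}

That clamped plates oscillate at corners below $\omega_*$ is classical \cite{Coffman,KKM}. The main point of Theorem~\ref{thm:corner} is that every larger angle occurs.

Let us place these results among earlier work. In comparison with \cite[Theorem~5.1]{AM}, we need neither symmetry nor a fixed ideal, we allow perturbations of full order, and our conditions are necessary. On the other hand, the theorem in \cite{AM} is abstract, whereas ours concerns Dirichlet problems and the class \eqref{eq:class}. Individual and uniform eventual positivity differ even for self-adjoint generators with compact resolvent, as Dobrick \cite{Dobrick} has shown; by Theorem~\ref{thm:main}, their robust versions agree in our setting. For smooth deformations of a ball, the positivity of higher-order Green functions was established in \cite{GS,Sassone,GR}; see also \cite{GGS}.

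For second-order equations the boundary Harnack principle is classical \cite{JK}, and a growth restriction like \ref{H2} appears in the version with a right-hand side due to Allen and Shahgholian \cite{AS}. Those proofs rest on the maximum principle. For equations of order $2m$, Kozlov and Maz'ya \cite{KM} derived asymptotic formulas at a point of a nearly flat Lipschitz boundary. Our proof of (ii)$\Rightarrow$(iii) combines Campanato's comparison method, which Auscher \cite{Auscher} used to perturb Gaussian bounds, with an invariant cone argument of the kind familiar from hyperbolic dynamics. The implication (i)$\Rightarrow$(ii) is inspired by Ma\~n\'e's principle that robust dynamical properties force a dominated splitting \cite{Mane}. We know of no earlier result that derives a boundary Harnack principle from the stability of positivity.

\subsection{Organisation of the article}

The implication (ii)$\Rightarrow$(iii) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:suff}, and (i)$\Rightarrow$(ii) in Section~\ref{sec:nec}. Sections~\ref{sec:smooth} and~\ref{sec:corner} contain the proofs of Corollary~\ref{cor:main} and Theorem~\ref{thm:corner}. Some standard local estimates are justified in Appendix~\ref{app}.

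\subsection{Notation}

We equip $V$ with the norm $\norm v_V\coloneqq\norm{\nabla^mv}_2$ and extend its elements by zero to $\R^n$. Functions are real, except in spectral arguments. The formal adjoint of $L$ is $L^*$, and $\pair{\cdot,\cdot}$ is the $L^2$ pairing. We write $f\succeq g$ if $f\ge cg$ for some $c>0$, and $f\asymp g$ if also $g\succeq f$. Constants $C,c>0$ may depend on $\Omega$ and $L$, but not on the points, radii, solutions or perturbations under consideration. A subscript indicates further dependence.

A semigroup $T$ is \emph{individually eventually positive} if for each $f\ge0$ one has $T(t)f\ge0$ for all large $t$. The spectral bound $\spb(A)$ is a \emph{dominant} eigenvalue if it is an eigenvalue and all other spectral values have smaller real part. Finally, we set
\begin{gather*}
[v]_{z,r}\coloneqq r^{-n}\int_{U_r(z)}\abs v,\qquad
\tau_{z,r}(v)\coloneqq\sum_{i\ge0}2^{-2mi}\norm v_{z,2^ir},\\
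\calM v(x)\coloneqq\int_\Omega D(x,y)^{-n-2m}\abs{v(y)}\dd y.
\end{gather*}

\section{Robustness of smoothing under perturbations of full order}\label{sec:suff}

\subsection{Setting up}

By \emph{Whitney coordinates} at $x\in\Omega$ we mean the translation and dilation that turn $U_{d(x)/2}(x)$ into the unit ball $U_1$; equations are multiplied by $(d(x)/2)^{2m}$. In these coordinates the coefficients $b_{\alpha\beta}$ of $B\in\calB_\eps$ are bounded by $C\eps$ on $U_1$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:local}
Let $z\in\partial\Omega$, $0<r\le R$, $v\in V$ and $B\in\calB_\eps$.
\begin{enumerate}[\upshape(a)]
\item One has $[v]_{z,r}+\sum_{j\le m}r^{j-n/2}\norm{\nabla^jv}_{L^2(U_r(z))}\le C\norm v_{z,r}$. This also holds for $r>R$.
\item If $Lv=f\in L^\infty$ in $\Omega\cap U_r(z)$, then $\norm v_{z,r/2}\le C([v]_{z,r}+r^{2m}\norm f_\infty)$. If $f$ is constant, then
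\[
r^{2m}\abs f\le C\norm v_{z,r/2}\quad\text{and}\quad\norm v_{z,r/2}\le C[v]_{z,r}.
\]
\item One has $\norm B_{V\to V'}\le C\eps$. If $w\in V$ vanishes outside $U_{r/2}(z)$, then
\[
\abs{\pair{Bv,w}}\le C\eps\, r^{n-2m}\tau_{z,r}(v)\norm w_{z,r}.
\]
\item If $x\in\Omega$ and $\abs{x-z}=d(x)$, then $d(x)^{2m}\calM v\le C\tau_{z,2d(x)}(v)$ on $U_{d(x)/2}(x)$, and $\norm v_{H^m(U_1)}\le C\norm v_{z,2d(x)}$ in Whitney coordinates at $x$.
\item Let $\widetilde L$ be the differential part of $L+B$ in Whitney coordinates. If $\eps$ is sufficiently small, then
\[
\norm v_{W^{m,p}(U_s)}\le C_{s,t}\big(\norm v_{H^m(U_t)}+\norm{\widetilde Lv}_{W^{-m,p}(U_t)}\big)
\]
for $2\le p\le2n$ and $0<s<t\le1$. For $p=2n$ this implies that $v$ is continuous in $U_s$, and it bounds $\abs{v(0)}$.
\end{enumerate}
\end{lemma}

By the inequalities of G\aa rding and Friedrichs, there is $r_*>0$ such that
\begin{equation}\label{eq:coercive}
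\pair{Lw,w}\ge c\norm w_V^2\qquad\text{for all }w\in H^m_0(\Omega\cap U_{r_*}(z)),\ z\in\partial\Omega.
\end{equation}
The spectral facts that we need are the following.

\begin{proposition}\label{prop:spec}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item The operator $A$ has compact resolvent and non-empty spectrum. For small $\eps$, the operators $A_B$ with $B\in\calB_\eps$ are uniformly sectorial.
\item Let $\spb(A)=0$ be a dominant and algebraically simple eigenvalue, with real eigenfunctions $\varphi$ of $A$ and $\psi$ of $A^*$ such that $\pair{\varphi,\psi}=1$. There is $b>0$ such that, for small $\eps$ and $B\in\calB_\eps$, the number $s_B\coloneqq\spb(A_B)$ is an algebraically simple eigenvalue with real eigenfunctions $\varphi_B$ of $A_B$ and $\psi_B$ of $A_B^*$ satisfying
\begin{gather*}
\abs{s_B}+\norm{\varphi_B-\varphi}_V+\norm{\psi_B-\psi}_V\le C\eps,\\
\norm{e^{-ts_B}T_B(t)-\pair{\cdot,\psi_B}\varphi_B}_{2\to2}\le Ce^{-bt}\qquad(t\ge0).
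\end{gather*}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Uniform sectoriality follows from G\aa rding's inequality and Lemma~\ref{lem:local}(c). The resolvent lies in a Schatten class, because the embedding $V\hookrightarrow L^2(\Omega)$ does. As the principal symbol of $L$ is real, G\aa rding's inequality for $\eta(-\Delta)^m\pm iL$ gives $\abs{\im\pair{Lv,v}}\le\eta\norm v_V^2+C_\eta\norm v_2^2$ for every $\eta>0$. So the resolvent is $O(\abs\lambda^{-1})$ at infinity on every ray other than the negative axis. For an operator with Schatten class resolvent, this implies that the generalised eigenvectors span a dense subspace \cite[Corollary~XI.9.31]{DunS}.

(b) On each compact subset of the resolvent set of $A$, a Neumann series shows that the resolvents of $A_B$ and $A$ differ by $O(\eps)$ as operators from $V'$ to $V$. Integration over a small circle about $0$ gives the first estimate. The second follows from the contour integral for the semigroup and uniform sectoriality.
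\end{proof}

The following quantities are used in both directions of the proof.

\begin{setting}\label{set}
After adding a constant to $a_{00}$, we assume that $\spb(A)=0$. Let $0\ne\varphi\in V$ satisfy $L\varphi=0$, fix $z\in\partial\Omega$, and put $h_r\coloneqq\norm\varphi_{z,r}$. Suppose that
\begin{equation}\label{eq:weakgrowth}
h_r\le C(r/\rho)^{2m}h_\rho\qquad(0<\rho\le r\le R).
\end{equation}
For $v\in V$ define the relative size and the relative oscillation
\[
\ell_r(v)\coloneqq\norm v_{z,r}/h_r,\qquad o_r(v)\coloneqq\min_{q\in\R}\ell_r(v-q\varphi),
\]
and let $q_r(v)$ be the minimising value of $q$. Since $\ell_r$ is a Hilbert seminorm, $q_r$ is linear and $\ell_r^2=q_r^2+o_r^2$. By \eqref{eq:weakgrowth}, we have $h_\rho\asymp h_r$ for comparable radii, and
\begin{equation}\label{eq:doubling}
\ell_\rho(v)\le C(r/\rho)^{m+n/2}\ell_r(v)\qquad(\rho\le r\le R).
\end{equation}
When radii $r_j$ have been fixed, a subscript $j$ stands for $r_j$.
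\end{setting}

\subsection{Preserving the lower bound and the smoothing estimate}

\begin{theorem}\label{thm:suff}
In the situation of Proposition~\ref{prop:spec}(b), let $\varphi$ have the boundary Harnack property. Then there are $\eps,N,C>0$ such that, for all $B\in\calB_\eps$, one has $\varphi_B>0$ in $\Omega$ and
\[
\abs{T_B(t)f}\le Ct^{-N}\norm f_2\,\varphi_B\qquad(f\in L^2(\Omega),\ 0<t\le1).
\]
\end{theorem}

The hypotheses of this theorem are in force for the rest of the section. Since $B+s_B\in\calB_{C\eps}$, we may assume that $s_B=0$. The number $\eps$ will be decreased finitely many times, independently of $z$. We first turn the perturbed equation into a recursion over scales.

\begin{lemma}\label{lem:recursion}
There are $\theta\in(0,\frac14]$ and $M\ge1$ such that the following holds with $r_j\coloneqq\theta^jR$. Let $v\in V$ satisfy $(L+B)v=f\in L^2(\Omega)$, and put $f_j\coloneqq r_j^{2m-n/2}\norm f_{L^2(U_{r_j}(z))}/h_j$. Then for all $j\ge0$,
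\begin{align}
o_j(v)&\le M3^{-j}o_0(v)+M\sum_{l<j}3^{l-j}\big(\eps\,\ell_l(v)+f_l\big),\label{eq:rec-o}\\
\abs{q_{j+1}(v)-q_j(v)}&\le Mo_j(v),\label{eq:rec-q}\\
\tau_{z,r}(v)&\le Mh_j\sum_{l\le j}4^{l-j}\ell_l(v)\qquad(r_{j+1}\le r\le r_j).\label{eq:tail}
\end{align}
\end{lemma}

\begin{proof}
Let $\theta^\gamma\le\frac14$ and $\theta R\le r_*$; one more smallness condition is imposed below. Applying \eqref{eq:doubling} to $v-q_j(v)\varphi$ gives \eqref{eq:rec-q} and $o_1(v)\le C_\theta o_0(v)$.

For $s\ge R$ we have $h_s=s^{m-n/2}\norm\varphi_V$ and $\ell_s=\ell_R$. Hence \ref{H2} extends to all radii, and
\[
\tau_{z,r}(v)\le Ch_r\sum_{i\ge0}2^{-\gamma i}\ell_{2^ir}(v).
\]
Grouping the radii $2^ir$ according to the intervals $(r_{l+1},r_l]$ and using \eqref{eq:doubling}, we obtain \eqref{eq:tail}.

Let $j\ge1$. By \eqref{eq:coercive} there is $w\in H^m_0(\Omega\cap U_{r_j/2}(z))$ with $Lw=f-Bv$ in $\Omega\cap U_{r_j/2}(z)$. Testing with $w$ and using Lemma~\ref{lem:local}(a),(c), we find
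\[
\ell_j(w)\le C\big(\eps\,\tau_{z,r_j}(v)/h_j+f_j\big).
\]
The function $v-q_j(v)\varphi-w$ solves the homogeneous equation in $\Omega\cap U_{r_j/2}(z)$. So \ref{H3} and \eqref{eq:doubling} give $o_{j+1}(v-w)\le C_0\theta^\gamma(o_j(v)+\ell_j(w))$, with $C_0$ independent of $\theta$. Fix $\theta$ such that also $C_0\theta^\gamma\le\frac14$. Then
\[
o_{j+1}(v)\le\tfrac14o_j(v)+C\eps\sum_{l\le j}4^{l-j}\ell_l(v)+Cf_j.
\]
Iteration yields \eqref{eq:rec-o}, because $k4^{-k}\le C3^{-k}$.
\end{proof}

The quotient $\varphi_B/\varphi$ need not be bounded. The next lemma shows that it is nevertheless almost constant at each single scale. We abbreviate $\kappa_j\coloneqq q_j(\varphi_B)$.

\begin{lemma}\label{lem:eigen}
For small $\eps$ and all $j\ge0$,
\begin{equation}\label{eq:cone}
\tfrac12\le\kappa_0\le2,\qquad \kappa_{j+1}\ge\tfrac12\kappa_j,\qquad o_j(\varphi_B)\le C\eps\kappa_j\le\kappa_j.
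\end{equation}
If $x\in\Omega$, $\abs{x-z}=d(x)$ and $r_{j+1}<2d(x)\le r_j$, then $\varphi_B(x)\ge c\kappa_jh_j$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:spec}(b) gives $\frac12\le\kappa_0\le2$ and $o_0(\varphi_B)\le C_1\eps\kappa_0$. Put $\delta\coloneqq M(C_1+4)\eps$ and assume that $M\delta\le\frac12$. Suppose that $o_l(\varphi_B)\le\delta\kappa_l$ for all $l<j$. By \eqref{eq:rec-q}, $\kappa_{l+1}\ge\kappa_l/2$ for these $l$, and so $\ell_l(\varphi_B)\le2\kappa_l\le2^{1+j-l}\kappa_j$. Now \eqref{eq:rec-o} with $f=0$ gives
\[
o_j(\varphi_B)\le MC_1\eps\kappa_j+2M\eps\kappa_j\sum_{k\ge1}(2/3)^k=\delta\kappa_j.
\]
This proves \eqref{eq:cone} by induction. By \eqref{eq:tail}, it follows that $\tau_{z,2d(x)}(\varphi_B)\le C\kappa_jh_j$.

We pass to Whitney coordinates at $x$. Lemma~\ref{lem:local}(d),(e) with $B=0$ gives $\norm\varphi_{W^{m,2n}(U_{3/4})}\le Ch_j$. Let $K$ be the integral part of $B$. The function $w\coloneqq\varphi_B-\kappa_j\varphi$ satisfies $\norm w_{H^m(U_1)}\le C\eps\kappa_jh_j$ and
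\[
\widetilde Lw=-K\varphi_B-\kappa_j(\widetilde L-L)\varphi.
\]
Both terms on the right have norm at most $C\eps\kappa_jh_j$ in $W^{-m,2n}(U_{3/4})$, the first one by Lemma~\ref{lem:local}(d). Thus $\abs{\varphi_B(x)-\kappa_j\varphi(x)}\le C\eps\kappa_jh_j$ by Lemma~\ref{lem:local}(e). Since $\varphi(x)\ge ch_j$ by \ref{H1}, the claim follows for small $\eps$.
\end{proof}

\begin{lemma}\label{lem:domination}
Let $\eps$ be small, and let $v,f$ be as in Lemma~\ref{lem:recursion}, with $\ell_0(v)\le1$.
\begin{enumerate}[\upshape(a)]
\item If $\mu\ge2$ and $f_j\le\mu^j$ for all $j$, then $\ell_j(v)\le C\mu^j$ for all $j$.
\item If $f_j\le2^{-j}$ for all $j$, then $\ell_j(v)\le C\kappa_j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $J\ge0$.

(a) Let $Y\coloneqq\max_{j\le J}\mu^{-j}o_j(v)$. Summing \eqref{eq:rec-q} gives $\ell_j(v)\le1+2MY\mu^j$ for $j\le J$. Then \eqref{eq:rec-o} yields $Y\le C+C\eps Y$, with $C$ independent of $J$ and $\mu$. Hence $Y\le C$.

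(b) Put $w\coloneqq v-s\varphi_B$ with $s\coloneqq q_J(v)/\kappa_J$, and let $X\coloneqq\max_{j\le J}2^jo_j(w)$. Since $q_J(w)=0$, summing \eqref{eq:rec-q} backwards from $J$ gives $\abs{q_j(w)}\le2M2^{-j}X$, and thus $\ell_j(w)\le3M2^{-j}X$, for $j\le J$. So \eqref{eq:rec-o} yields
\[
X\le Mo_0(w)+C\eps X+C.
\]
By \eqref{eq:cone}, we have $o_0(w)\le1+C\eps\abs s$ and $\abs s\le2\abs{q_0(v)-q_0(w)}\le2+4MX$. For small $\eps$ these inequalities imply $X+\abs s\le C$. Therefore $\ell_J(v)\le2\abs s\kappa_J+2^{-J}X\le C\kappa_J$, because $\kappa_J\ge2^{-J-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Lemma~\ref{lem:eigen} shows that $\varphi_B>0$. Let $v\in\dom(A_B^N)$ be real, put $v_i\coloneqq(-A_B)^iv$, and assume that $\norm{v_i}_2\le1$ for $0\le i\le N$. We claim that $\abs v\le C\varphi_B$ if $N$ is large enough. The theorem then follows from the uniform bounds $\norm{A_B^iT_B(t)}_{2\to2}\le C_it^{-i}$ for $t\le1$.

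\emph{Step 1: boundary balls.} By G\aa rding's inequality, $\norm{v_i}_V\le C$ for $i<N$. So \eqref{eq:doubling} gives $\ell_j(v_i)\le C\mu^j$ with $\mu=\theta^{-m-n/2}$. Whenever $\ell_j(v_{i+1})\le C\mu^j$ for all $j$, the numbers $f_j$ belonging to the equation $(L+B)v_i=v_{i+1}$ satisfy
\[
f_j\le Cr_j^{2m}\ell_j(v_{i+1})\le C(\mu/16)^j.
\]
Lemma~\ref{lem:domination}(a) thus improves $\mu$ to $\max\{\mu/16,2\}$ when we pass from $v_{i+1}$ to $v_i$. After finitely many steps $\mu=2$, and then part (b) applies. Hence, for a suitable $N$,
\[
\ell_j(v_i)\le C\kappa_j\qquad(0\le i\le n,\ j\ge0).
\]

\emph{Step 2: pointwise bound.} Let $x,z,j$ be as in Lemma~\ref{lem:eigen}. By Step~1, \eqref{eq:tail} and \eqref{eq:cone}, we have $\tau_{z,2d(x)}(v_i)\le C\kappa_jh_j$ for $i\le n$. In Whitney coordinates, Lemma~\ref{lem:local}(d) therefore gives $\norm{v_i}_{H^m(U_1)}\le C\kappa_jh_j$ for $i\le n$, and
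\[
\abs{\widetilde Lv_i}\le C\abs{v_{i+1}}+C\kappa_jh_j\quad\text{on }U_1\qquad(i<n).
\]
We apply Lemma~\ref{lem:local}(e) and Sobolev's embedding on shrinking balls, for $i=n-1,\dots,0$ in turn. This bounds $v_i$ in $W^{m,2n/(i+1)}$ by $C\kappa_jh_j$. Thus $\abs{v(x)}\le C\kappa_jh_j\le C\varphi_B(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(ii)}$\Rightarrow$\textup{(iii)}]
We keep the normalisation $s_B=0$ and apply Theorem~\ref{thm:suff} to $L$ and to $L^*$. By duality, the latter gives $\norm{T_B(t)f}_2\le Ct^{-N}\pair{\abs f,\psi_B}$ for $t\le1$. For $t>0$ put $t_0\coloneqq\min\{t/2,1\}$ and $P_B\coloneqq\pair{\cdot,\psi_B}\varphi_B$. From
\[
T_B(t)-P_B=T_B(t_0)\big(T_B(t-2t_0)-P_B\big)T_B(t_0)
\]
and Proposition~\ref{prop:spec}(b) we get $\abs{(T_B(t)-P_B)f}\le Ct_0^{-2N}e^{-bt}\pair{\abs f,\psi_B}\varphi_B$. By the Dunford--Pettis theorem, this is \eqref{eq:kernel} with $2N$ in place of $N$.
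\end{proof}

\section{Necessity of the boundary Harnack property}\label{sec:nec}

Throughout this section, assertion (i) of Theorem~\ref{thm:main} is assumed. By Proposition~\ref{prop:spec}(a), we may suppose that $\spb(A)=0$. We first convert (i) into a minimum principle. From it we deduce that no local solution can grow relative to $\varphi$ on approach to the boundary. Finally, we show that a solution whose oscillation fails to decay could be amplified until the minimum principle is violated.

\subsection{A minimum principle}

\begin{lemma}\label{lem:sign}
The number $0$ is a dominant and algebraically simple eigenvalue, with eigenfunctions $\varphi\ge0$ of $A$ and $\psi\ge0$ of $A^*$. Moreover, there is $\eps_0>0$ such that every $w\in V$ with $Lw\in L^\infty(\Omega)$ satisfies
\begin{equation}\label{eq:sign}
\abs{Lw}\le\eps_0\calM w\ \text{ and }\ \int_\Omega w>0\qquad\Longrightarrow\qquad w\ge0.
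\end{equation}
The same is true for $L^*$.
\end{lemma}

\begin{proof}
Only finitely many eigenvalues of $A$ lie on $i\R$, and the rest of the spectrum lies in a half-plane $\re\lambda\le-c$. Let $P$ be the spectral projection for the former. It is real and of finite rank. Let $F$ be the real part of its range, and suppose that $\dim F\ge2$.

Bounded functions are dense in $L^2(\Omega)$. So there are real linear maps $X\colon F\to L^\infty(\Omega)$ and $Y\colon L^1(\Omega)\to F$, both bounded, with $PX=Y|_F=\mathrm{id}_F$. For a small endomorphism $Z$ of $F$, the operator $K_Z\coloneqq XZY$ belongs to $\calK_{C\norm Z}$, and $PK_Z|_F=Z$. Let $P_Z$ be the spectral projection of $A+K_Z$ close to $P$. The restriction of $A+K_Z$ to its range is similar to
\[
\Theta(Z)\coloneqq(PP_Z|_F)^{-1}P(A+K_Z)P_Z|_F=A|_F+Z+O(\norm Z^2);
\]
here we used $P-PP_ZP=P(P_Z-P)^2P$. Since $\Theta$ is analytic, the inverse function theorem shows that every endomorphism near $A|_F$ equals $\Theta(Z)$ for some small $Z$.

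The real Schur form of $A|_F$ has a diagonal $2\times2$ block with non-real eigenvalues, or else it is strictly upper triangular. In either case, an arbitrarily small change of one diagonal $2\times2$ block produces two non-real eigenvalues with positive real part and leaves the other eigenvalues on $i\R$. For the corresponding $Z$, the spectral bound of $A+K_Z$ is not a spectral value. This contradicts (i): if the generator of an individually eventually positive semigroup has non-empty spectrum, then its spectrum contains its spectral bound \cite[Theorem~7.6]{DGKa}.

Hence $\dim F=1$, and $0$ is dominant and algebraically simple. The projection $P=\lim_{t\to\infty}T_0(t)$ is positive, so we can choose $\varphi,\psi\ge0$.

Now let $w$ satisfy the hypotheses in \eqref{eq:sign}. The kernel
\[
k(x,y)\coloneqq-\frac{Lw(x)}{\calM w(x)}\,D(x,y)^{-n-2m}\operatorname{sgn}w(y)
\]
defines $K\in\calK_{\eps_0}$ with $(L+K)w=0$. If $\eps_0$ is small, Proposition~\ref{prop:spec}(b) shows that all eigenvalues of $A_K$ other than $s_K$ have negative real part. So $s_K=0$, and $T_K(t)$ converges to a projection onto the span of $w$. This projection is positive by (i). Thus $w$ has one sign, and $w\ge0$. The same argument applies to $L^*$, since $\calK_{\eps_0}$ is invariant under taking adjoints and the adjoint of a positive projection is positive.
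\end{proof}

From here on, (i) is used only through Lemma~\ref{lem:sign}. It therefore suffices to prove the boundary Harnack property for $\varphi$. We normalise $\int\varphi=\int\psi=1$ and fix $z\in\partial\Omega$.

Two observations are needed. First, $D\le4r$ on $U_r(z)\times U_r(z)$. Summing a geometric series, we obtain for $r_j=4^{-j}r$ that
\begin{equation}\label{eq:Mlower}
\calM w\ge c\int_\Omega\abs w+c\sum_{j\ge0}r_j^{-2m}[w]_{z,r_j}\one_{U_{r_j}(z)}.
\end{equation}
Second, for each $F\in V'$ the Fredholm alternative provides $e\in V$ with
\begin{equation}\label{eq:fredholm}
Le=F-\pair{F,\psi}\one_\Omega,\qquad\norm e_V+\abs{\pair{F,\psi}}\le C\norm F_{V'}.
\end{equation}

For $r\le R$, we call $g\in V$ an \emph{$r$-atom} if
\[
\norm g_V\le r^{n/2-m}\qquad\text{and}\qquad\abs{Lg}\le r^{-2m}\one_{U_r(z)}+r^{n/2-m}.
\]

\begin{lemma}\label{lem:atom}
Every $r$-atom $g$ satisfies $[\varphi]_{z,r}\abs g\le C\varphi$ in $\Omega$.
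\end{lemma}

\begin{proof}
Put $a\coloneqq[\varphi]_{z,r}$ and $w\coloneqq\varphi\pm tag$. By Lemma~\ref{lem:local}(a), $[g]_{z,r}\le C$ and $ar^{n/2-m}\le C$. So for small $t>0$ we have $[w]_{z,r}\ge a/2$ and $\int w\ge\frac12$. By \eqref{eq:Mlower},
\[
\abs{Lw}\le tar^{-2m}\one_{U_r(z)}+Ct\le Ct\calM w.
\]
For a fixed small $t$, \eqref{eq:sign} gives $w\ge0$ for both signs. The inequality holds at every point, since $g$ and $\varphi$ are continuous in $\Omega$.
\end{proof}

\subsection{Comparison with the leading eigenfunction}

To produce atoms, we use that mollification converges uniformly on relatively compact subsets of $W^{-m,p}(\R^n)$. Note that the coefficients of $L$, rescaled to $U_1$ from balls of radius at most $R$ with centre in $\overline\Omega$, form a relatively compact subset of $C(\overline{U_1})$.

\begin{lemma}\label{lem:harnack}
The function $\varphi$ satisfies \ref{H1} and \eqref{eq:weakgrowth}, and $[\varphi]_{z,r}\asymp h_r$ for $r\le R$. The energies $E_r\coloneqq r^{n/2-m}h_r$ satisfy
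\begin{equation}\label{eq:energy}
\sum_{j\ge0}E_{4^{-j}r}\le CE_r\qquad(r\le R).
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:pointwise}
\varphi(x)\ge c\,(d(x)/r)^{2m}[\varphi]_{z,r}\qquad(x\in\Omega,\ \abs{x-z}\le r/2).
\end{equation}
Write $d=d(x)$. In Whitney coordinates at $x$, take a fixed $\chi\in C_c^\infty(U_{1/2})$ with $\chi(0)=1$. As $x$ varies, the distributions $F\coloneqq L\chi$ form a relatively compact subset of $W^{-m,2n}(\R^n)$. Given $\eta>0$, there is therefore a mollification $F_\eta$, supported in $U_{3/4}$, with $\abs{F_\eta}\le C_\eta$ and $\norm{F_\eta-F}_{W^{-m,2n}}\le\eta$. In the original coordinates, Lemma~\ref{lem:local}(d) gives
\[
\abs{F_\eta}\le C_\eta d^{-2m},\qquad\norm{F_\eta-F}_{V'}\le C\eta\,d^{n/2-m}.
\]
Let $e$ be associated with $F_\eta-F$ by \eqref{eq:fredholm}. Then $\abs{e(x)}\le C\eta$ by Lemma~\ref{lem:local}(d),(e). Fix $\eta$ such that $C\eta\le\frac12$. The function $g\coloneqq\chi+e$ satisfies
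\[
g(x)\ge\tfrac12,\qquad\norm g_V\le Cd^{n/2-m},\qquad\abs{Lg}\le Cd^{-2m}\one_{U_r(z)}+Cd^{n/2-m}.
\]
As $d\le r$, the function $c(d/r)^{2m}g$ is an $r$-atom. So Lemma~\ref{lem:atom} gives \eqref{eq:pointwise}.

On a fixed proportion of $U_\rho(z)$ one has $x\in\Omega$ and $d(x)\ge c\rho$. Integrating \eqref{eq:pointwise} thus gives $[\varphi]_{z,\rho}\ge c(\rho/r)^{2m}[\varphi]_{z,r}$ for $\rho\le r/2$, and hence for $\rho\le r$. Together with Lemma~\ref{lem:local}(a),(b), this yields $[\varphi]_{z,r}\asymp h_r$ and \eqref{eq:weakgrowth}. The choice $r=2d(x)$ in \eqref{eq:pointwise} gives \ref{H1}.

For small $r$, the annulus $U_r(z)\setminus U_{r/4}(z)$ contains a ball of radius $cr$ outside $\Omega$. By \eqref{eq:pointwise}, it also contains one on which $\varphi\ge ch_r$. Poincar\'e's inequality on the annulus therefore gives $E_r^2-E_{r/4}^2\ge cE_r^2$. Since $E_r$ is increasing in $r$, \eqref{eq:energy} follows.
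\end{proof}

We are now in Setting~\ref{set}. Let $\calS_r$ be the space of all $v\in V$ for which $Lv$ is constant in $\Omega\cap U_r(z)$.

\begin{lemma}\label{lem:split}
Let $v\in\calS_r$ with $\ell_r(v)\le1$, and let $\eta>0$. There are $g\in V$ and $e\in\calS_{r/4}$ such that $v=g+e$ in $U_{r/2}(z)$, the function $g/(C_\eta h_r)$ is an $r$-atom, and $\ell_{r/4}(e)\le\eta$.
\end{lemma}

\begin{proof}
Rescale $U_r(z)$ to $U_1$, and take a fixed $\chi\in C_c^\infty(U_{3/4})$ with $\chi=1$ on $U_{1/2}$. The commutator $F\coloneqq L(\chi v)-\chi Lv$, formed on $\R^n$, is supported in $\frac12\le\abs x\le\frac34$. Each term of $\pair{F,w}$ contains fewer than $m$ derivatives of $v$ or fewer than $m$ derivatives of $w$. By Lemma~\ref{lem:local}(a) and Rellich's theorem, the distributions $F/h_r$ therefore lie in a fixed compact subset of $H^{-m}(\R^n)$.

Given $\eta'>0$, we thus find a mollification $F'$, supported in $\frac14<\abs x<\frac78$, which in the original coordinates satisfies
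\[
\abs{F'}\le C_{\eta'}r^{-2m}h_r,\qquad\norm{F-F'}_{V'}\le\eta'r^{n/2-m}h_r.
\]
Let $e$ be associated with $F-F'$ by \eqref{eq:fredholm}. Then $e\in\calS_{r/4}$, and $\ell_{r/4}(e)\le C\eta'\le\eta$ for a suitable $\eta'$. The function $g\coloneqq\chi v-e$ satisfies $Lg=\chi Lv+F'+\pair{F-F',\psi}$ in $\Omega$. Since $\abs{\chi Lv}\le Cr^{-2m}h_r$ by Lemma~\ref{lem:local}(b), it has the required bounds.
\end{proof}

\begin{lemma}\label{lem:bounded}
For $\rho\le r\le R$ and $v\in\calS_r$, one has $\ell_\rho(v)\le C\ell_r(v)$ and $o_\rho(v)\le Co_r(v)$.
\end{lemma}

\begin{proof}
Fix $\rho$ and let $S(r)\coloneqq\sup\{\ell_\rho(v):v\in\calS_r,\ \ell_r(v)\le1\}$. By \eqref{eq:doubling}, $S(r)\le C$ for $\rho\le r\le4\rho$. For $r>4\rho$, write $v=g+e$ as in Lemma~\ref{lem:split}. Lemmata~\ref{lem:local}(b), \ref{lem:atom} and~\ref{lem:harnack} give
\[
\norm g_{z,\rho}\le C\big([g]_{z,2\rho}+\rho^{2m}\norm{Lg}_\infty\big)\le C_\eta\big(h_\rho+(\rho/r)^{2m}h_r\big)\le C_\eta h_\rho.
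\]
With $\eta=\frac12$ we get $S(r)\le C+\frac12S(r/4)$, so $S$ is bounded independently of $\rho$. The second estimate follows by applying the first to $v-q_r(v)\varphi$.
\end{proof}

The central step is to improve boundedness to decay.

\begin{proposition}\label{prop:gap}
There are $C,\gamma>0$ such that $o_\rho(v)\le C(\rho/r)^\gamma o_r(v)$ for all $\rho\le r\le R$ and $v\in\calS_r$.
\end{proposition}

\begin{proof}
Put $r_j\coloneqq4^{-j}r$. Suppose that $v\in\calS_r$ satisfies $\ell_0(v)=1$ and $o_J(v)>\frac12$ for some $J\ge3$. We show that $J$ is bounded by a constant. For one fixed larger $J$ it then follows that $o_J\le\frac12o_0$ on $\calS_r$, and the proposition results from iteration and Lemma~\ref{lem:bounded}.

\emph{Step 1: the oscillation is visible at every scale.} By Lemma~\ref{lem:bounded}, $c\le o_j(v)\le C$ for $0\le j\le J$. So Lemma~\ref{lem:local}(b) gives $c_1>0$ with
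\begin{equation}\label{eq:visible}
[v-q\varphi]_{z,r_i}\ge c\norm{v-q\varphi}_{z,r_{i+1}}\ge c_1h_i\qquad(q\in\R,\ 0\le i<J).
\end{equation}

\emph{Step 2: amplification.} Let $\eta,t\in(0,1)$. For $0\le j<J$, Lemma~\ref{lem:split} gives a decomposition
\[
v-q_j(v)\varphi=g_j+e_j\quad\text{in }U_{r_j/2}(z),
\]
where $g_j/(C_\eta h_j)$ is an $r_j$-atom. In particular, $\norm{g_j}_V\le C_\eta E_j$. By Lemma~\ref{lem:bounded}, $\ell_i(e_j)\le C\eta$ for all $i>j$. Define
\[
G\coloneqq g_0+t\sum_{j=1}^{J-1}g_j,\qquad\sigma_i\coloneqq1+t(i-1).
\]
For $1\le i<J$, the function $G$ agrees in $U_{r_i}(z)$, up to a multiple of $\varphi$, with
\[
\sigma_iv-\Big(e_0+t\sum_{1\le j<i}e_j\Big)+t\sum_{i\le j<J}g_j.
\]
In the seminorm $[\,\cdot\,]_{z,r_i}$, the middle term is at most $C\eta\sigma_ih_i$. The last term is at most $C_\eta th_i$ by \eqref{eq:energy}. Fix $\eta$ such that $C\eta\le c_1/4$; from now on, constants may depend on this $\eta$. For all small $t$, \eqref{eq:visible} yields
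\begin{equation}\label{eq:amplified}
[G-q\varphi]_{z,r_i}\ge\tfrac12c_1\sigma_ih_i\qquad(q\in\R,\ 1\le i<J).
\end{equation}

\emph{Step 3: the minimum principle.} Let $w\coloneqq Q\varphi\pm G$ with $Q>0$. By \eqref{eq:energy}, $\norm G_V\le CE_0\le C$. So for large $Q$ we have $\int w\ge Q/2$ and $[w]_{z,r_0}\ge cQh_0$. Moreover, \eqref{eq:amplified} gives $[w]_{z,r_j}\ge\frac12c_1h_j$ for $1\le j<J$. The definition of an atom, \eqref{eq:energy} and \eqref{eq:Mlower} now imply
\begin{align*}
\abs{Lw}&\le C\Big(1+r_0^{-2m}h_0\one_{U_{r_0}(z)}+t\sum_{j=1}^{J-1}r_j^{-2m}h_j\one_{U_{r_j}(z)}\Big)\\
&\le C(Q^{-1}+t)\,\calM w.
\end{align*}
No constant here depends on $J$. We may thus fix $t$ and $Q$, independently of $J$, such that \eqref{eq:sign} applies for both signs. This gives $\abs G\le Q\varphi$. Taking $q=0$ and $i=J-1$ in \eqref{eq:amplified}, we conclude that $1+t(J-2)\le CQ$.
\end{proof}

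\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(i)}$\Rightarrow$\textup{(ii)}]
Lemma~\ref{lem:sign} gives the spectral assertion, Lemma~\ref{lem:harnack} gives \ref{H1}, and Proposition~\ref{prop:gap} gives \ref{H3}; we may take $\gamma\le1$. To prove \ref{H2}, let $\rho\le r\le r_*$. By \eqref{eq:coercive} there is $v\in H^m_0(\Omega\cap U_r(z))$ with $Lv=1$ in $\Omega\cap U_r(z)$ and $\norm v_{z,r}\le Cr^{2m}$. Lemma~\ref{lem:local}(b), applied to $v-q_\rho(v)\varphi$, and Proposition~\ref{prop:gap} give
\[
\rho^{2m}\le Ch_\rho\,o_\rho(v)\le Ch_\rho(\rho/r)^\gamma r^{2m}/h_r.
\]
This is \ref{H2} for $r\le r_*$, and \eqref{eq:weakgrowth} extends it to $r\le R$.
\end{proof}

\section{Applications and examples: deformations and smooth data}\label{sec:smooth}

After a standard regularised change of variables, a Lipschitz deformation of the domain becomes a perturbation of the form \eqref{eq:class}.

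\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Write $\Phi=\mathrm{id}+g$ with $\norm g_{W^{1,\infty}}\le\eta$. For small $\eta$, the domain $\Phi(\Omega)$ is Lipschitz, since the uniform cone condition persists. Let $\delta\asymp d$ be a regularised distance in $\Omega$, so that $\abs{\nabla^j\delta}\le C_jd^{1-j}$ \cite[Chapter~VI]{Stein}, and let $\delta=0$ outside $\Omega$. With a mollifier $\zeta$, put
\[
\Psi(x)\coloneqq x+\int g\big(x-\delta(x)y\big)\zeta(y)\dd y.
\]
Then $\norm{\Psi-\mathrm{id}}_{W^{1,\infty}}\le C\eta$, and $\abs{\nabla^j\Psi}\le C_j\eta\,d^{1-j}$ in $\Omega$ for $j\ge2$. The bijections $\Psi$ and $\Phi$ of $\R^n$ agree outside $\Omega$, so $\Psi(\Omega)=\Phi(\Omega)$.

The map $Wv\coloneqq(\det\nabla\Psi)^{1/2}\,v\circ\Psi$ is a unitary lattice isomorphism from $L^2(\Phi(\Omega))$ onto $L^2(\Omega)$. By the chain rule,
\[
W\partial^\alpha W^{-1}=\partial^\alpha+\sum_{\abs\beta\le\abs\alpha}e_{\alpha\beta}\partial^\beta,\qquad\abs{e_{\alpha\beta}}\le C\eta\,d^{\abs\beta-\abs\alpha}.
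\]
By Hardy's inequality \eqref{eq:hardy}, $W$ maps $H^m_0(\Phi(\Omega))$ onto $V$. As the $a_{\alpha\beta}$ are continuous, $W$ transforms $L+B'$, with $B'$ in the class $\calB_\eta$ of $\Phi(\Omega)$, into $L+B$ with $B\in\calB_\eps$, where $\eps\to0$ as $\eta\to0$. Thus assertion (iii) of Theorem~\ref{thm:main} on $\Omega$ implies assertion (i) on $\Phi(\Omega)$.

(b) A smooth function $g\asymp d^m$ on $\overline\Omega$ is a multiple of an $R$-atom. So necessity follows from Lemmata~\ref{lem:sign} and~\ref{lem:atom}.

Conversely, let $\varphi\succeq d^m$. By elliptic regularity \cite{ADN}, $\varphi$ is smooth on $\overline\Omega$. Hence $\varphi\asymp d^m$ and $\norm\varphi_{z,r}\asymp r^m$, which gives \ref{H1} and \ref{H2}. In view of \eqref{eq:doubling}, it suffices to check \ref{H3} for small $r$ and $\rho\le r/2$. The rescaled boundary estimates of \cite{ADN} give $\abs{\nabla^jv}\le Cr^{-j}\norm v_{z,r}$ in $\Omega\cap U_{3r/4}(z)$ for $j\le m+1$. For $q\coloneqq\partial_\nu^mv(z)/\partial_\nu^m\varphi(z)$, all derivatives of $v-q\varphi$ of order $m$ vanish at $z$. So $\norm{v-q\varphi}_{z,\rho}\le C(\rho/r)^{m+1}\norm v_{z,r}$, which is \ref{H3} with $\gamma=1$. The argument for $\psi$ is the same.
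\end{proof}

\begin{example}\label{ex:ball}
On a ball, Boggio's Green function for $(-\Delta)^m$ is bounded below by $c\,d(x)^md(y)^m$ \cite[Chapter~4]{GGS}. By Jentzsch's theorem, the first eigenvalue is simple and has an eigenfunction $\varphi\succeq d^m$. Hence $(-\Delta)^m$ is robustly eventually positive. In particular, \eqref{eq:kernel} holds for every real divergence-form operator whose measurable coefficients are uniformly close to those of $(-\Delta)^m$, symmetric or not.
\end{example}

\begin{example}
Even positivity of the semigroup does not imply robustness. For $L=-\Delta$ on $(0,\pi)^2$, the eigenfunction $\varphi=\sin x_1\sin x_2$ satisfies $\norm\varphi_{0,r}\asymp r^2$, so \ref{H2} fails. Thus every $\calK_\eps$ contains a perturbation that destroys individual eventual positivity. Small real differential perturbations of $-\Delta$ preserve positivity, which explains why integral operators are needed in Theorem~\ref{thm:main}(i).
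\end{example}

\section{Applications and examples: plates with corners}\label{sec:corner}

Let $n=m=2$, and let $S_\omega\coloneqq\{\abs\vartheta<\omega/2\}$ in polar coordinates $(r,\vartheta)$. The \emph{exponents} of $S_\omega$ are the zeros with positive real part of
\[
\mu\mapsto(\sin\mu\omega+\mu\sin\omega)\,\frac{\sin\mu\omega-\mu\sin\omega}{\mu-1}.
\]
We use the following classical facts; see \cite{Kondratiev} and \cite[Section~7.1]{KMR}.

\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K1} Let $v\in H^2(U_1)$ vanish outside $S_\omega$ and solve $\Delta^2v=f\in L^\infty$ in $S_\omega\cap U_1$. Let $\sigma\in(1,4)$ be such that no exponent has real part $\sigma-1$. Then $v=v_0+w$, where $v_0$ is a clamped biharmonic function given by a finite sum of terms $r^{1+\mu}(\log r)^l\phi(\vartheta)$ with exponents satisfying $\re\mu<\sigma-1$, and
\[
\norm w_{0,r}\le Cr^\sigma(\norm v_{0,1}+\norm f_\infty)\qquad(r\le\tfrac12).
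\]
A simple exponent contributes only the multiples of one function, without logarithm.
\item\label{K2} For $\omega\in(\omega_*,2\pi)$, the first positive zero $\mu(\omega)$ of $\sin\mu\omega+\mu\sin\omega$ is a simple exponent, and all other exponents have larger real part. One has $\pi\le\omega\mu(\omega)<3\pi/2$ if $\omega\le\pi$, and $\omega/2<\omega\mu(\omega)<\pi$ if $\omega>\pi$. In particular, $\mu(\omega)<2$.
\end{enumerate}

For $\omega>\omega_*$, $\mu=\mu(\omega)$ and $\alpha=\omega/2$, the function belonging to $\mu$ is $r^{1+\mu}\phi(\vartheta)$ with
\[
\phi(\vartheta)=\cos((\mu-1)\alpha)\cos((\mu+1)\vartheta)-\cos((\mu+1)\alpha)\cos((\mu-1)\vartheta).
\]
We denote it by $u_\omega$ after normalisation in $L^2(U_1)$. It satisfies
\begin{equation}\label{eq:profile}
u_\omega\asymp r^{\mu-1}\dist(\cdot,\partial S_\omega)^2\quad\text{in }S_\omega.
\end{equation}
Indeed, \ref{K2} gives $\abs{\mu-1}\alpha<\frac\pi2<(\mu+1)\alpha<\frac{3\pi}2$. Thus $y\coloneqq\cos((\mu-1)\vartheta)$ is positive on $[0,\alpha]$. The function $\phi'y-\phi y'$ vanishes at $0$ and at $\alpha$. Its derivative $-4\mu\,y(\alpha)\,y\cos((\mu+1)\vartheta)$ changes sign exactly once, from negative to positive, and is positive at $\alpha$. So $\phi/y$ decreases strictly to $0$ on $[0,\alpha]$, and $\phi''(\alpha)>0$.

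\begin{lemma}\label{lem:cornercrit}
Let $\Omega$ agree with $S_\omega$ near $0$, where $\omega>\omega_*$, and let $\partial\Omega\setminus\{0\}$ be smooth. Suppose that the first eigenvalue of $\Delta^2$ is simple, that an eigenfunction $\varphi$ for it satisfies $\varphi\succeq d^2$ outside each neighbourhood of $0$, and that $u_\omega$ has a non-zero coefficient in the expansion of $\varphi$. Then $\Delta^2$ is robustly eventually positive on $\Omega$.
\end{lemma}

\begin{proof}
The coefficient $a$ of $u_\omega$ is positive since $\varphi>0$. For a small $\gamma>0$, \ref{K1} and boundary estimates on dyadic annuli give $\abs{\varphi-au_\omega}\le C\abs x^{\mu-1+\gamma}d^2$ near $0$. By \eqref{eq:profile}, $\varphi\asymp\abs x^{\mu-1}d^2$ in $\Omega$. So Lemma~\ref{lem:local} yields $\norm\varphi_{z,r}\asymp r^2(\abs z+r)^{\mu-1}$. This proves \ref{H1}, and also \ref{H2} because $\mu<2$.

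For $z=0$, condition \ref{H3} follows by applying the rescaled expansion \ref{K1} to $v$ and to $\varphi$, and choosing $q$ so that the terms in $u_\omega$ cancel. For $r\le c\abs z$, it follows as in the proof of Corollary~\ref{cor:main}(b). For $\rho\ge c\abs z$, it reduces to the case $z=0$: unless $r$ and $\rho$ are comparable, we have
\[
U_\rho(z)\subseteq U_{\rho+\abs z}(0)\subseteq U_{r/2}(0)\subseteq U_r(z).
\]
If $\rho<c\abs z<r$, we apply the last two cases in succession. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Suppose that $\Delta^2$ is robustly eventually positive on a domain with a corner of opening $\omega\le\omega_*$. By Corollary~\ref{cor:main}(a), we may decrease the angle slightly and assume that $\omega<\omega_*$. Then $\abs{\sin x}/x<(\sin\omega)/\omega$ for $x\ge\pi$, while $(\sin x)/x$ is positive with negative derivative on $(0,\pi)$. So no exponent is real. By \ref{H2}, the expansion \ref{K1} of $\varphi$ has $v_0\ne0$ if $\sigma$ is close to $4$. Along a suitable ray, its leading part is $r^s\abs{\log r}^l$ times a non-zero real trigonometric sum in $\log r$ without constant term. Such a sum has negative lower limit as $r\to0$, which contradicts $\varphi>0$.

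Now let $\omega>\omega_*$. We construct a domain whose opening at $0$ moves from $\pi$ to $\omega$ very slowly in $\log r$.

\emph{Step 1: the domains.} By Example~\ref{ex:ball} and Corollary~\ref{cor:main}, we can flatten a short arc of a disc and dilate, so as to obtain a smooth domain $\Omega_0$ with $\Omega_0\cap U_2=S_\pi\cap U_2$ whose first eigenvalue is simple, with an eigenfunction $\varphi_0\succeq d^2$. Let $\Xi$ be smooth and monotone, equal to $\pi$ on $[-1,\infty)$ and to $\omega$ on $(-\infty,-2]$. For $k\ge1$ put
\[
\omega_k(r)\coloneqq\Xi(k^{-1}\log r),\qquad\Omega_k\coloneqq(\Omega_0\setminus U_1)\cup\{0<r<1,\ \abs\vartheta<\omega_k(r)/2\},
\]
and let $\omega_0(r)\coloneqq\pi$. The domains $\Omega_k$ and $\Omega_0$ differ only in $U_{e^{-k}}$. So by the min-max principle and Rellich's theorem, the eigenvalues converge. For large $k$ the first eigenvalue of $\Omega_k$ is simple, and we can choose eigenfunctions $\varphi_k\to\varphi_0$ in $L^2(\R^2)$. Away from $0$ the convergence is smooth up to the boundary.

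Let $I$ be the closed interval with endpoints $\pi$ and $\omega$. By \ref{K2} and continuity of the zeros, there is $\gamma\in(0,1)$ such that, for every $\omega'\in I$, no exponent other than $\mu(\omega')$ has real part at most $\mu(\omega')+\gamma$. Choose $\delta\in(0,1)$ with
\[
2^{-2-\mu(\omega')}-\delta\ge2^{-2-\mu(\omega')-\gamma/2}\qquad(\omega'\in I).
\]
Let $\varphi_{k,r}$ be the function $\varphi_k(r\,\cdot)$, normalised in $L^2(U_1)$; it is non-zero by analyticity. Put
\[
\beta_k(r)\coloneqq\norm{\varphi_{k,r}-u_{\omega_k(r)}}_{L^2(U_1)}.
\]
If $\beta_k(r)\le\delta$, then the choice of $\delta$ gives
\begin{equation}\label{eq:cornerdoubling}
\norm{\varphi_k}_{L^2(U_r)}\le2^{2+\mu(\omega_k(r))+\gamma/2}\norm{\varphi_k}_{L^2(U_{r/2})}.
\end{equation}
By Taylor expansion of $\varphi_0$, there is $\bar r\in(0,1)$ with $\beta_0\le\delta/2$ on $(0,\bar r]$.

\emph{Step 2: blow-up.} Suppose that $k\to\infty$ along a sequence, that $\rho_k\to0$, and that $\beta_k\le\delta$ on $[\rho_k,\bar r]$. We claim that, along a subsequence, $\omega_k(\rho_k)\to\omega'$ and $\varphi_{k,\rho_k}\to u_{\omega'}$ in $L^2_{\mathrm{loc}}(\R^2)$.

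We may assume that $\omega_k(\rho_k)\to\omega'$. Then $\omega_k(\rho_k\,\cdot)\to\omega'$ smoothly on compact subsets of $(0,\infty)$. By \eqref{eq:cornerdoubling} and Caccioppoli's inequality, whose constant is independent of the domain, a subsequence of $\varphi_{k,\rho_k}$ converges weakly in $H^2_{\mathrm{loc}}(\R^2)$. The limit $v$ vanishes outside $S_{\omega'}$, is biharmonic in $S_{\omega'}$, and satisfies $\norm v_{0,s}\le Cs^{1+\mu(\omega')+\gamma/2}$ for $s\ge1$. Apply \ref{K1} to $v(s\,\cdot)$ with $\sigma=1+\mu(\omega')+\gamma$, and let $s\to\infty$. This shows that $v$ is a multiple of $u_{\omega'}$. In $L^2(U_1)$ it has norm $1$ and distance at most $\delta<1$ from $u_{\omega'}$. Hence $v=u_{\omega'}$.

\emph{Step 3: positivity at all scales.} For large $k$ we have $\beta_k<\delta$ on $(0,\bar r]$. Otherwise, let $\rho_k$ be the largest radius in $(0,\bar r]$ with $\beta_k(\rho_k)=\delta$. Since $\beta_k\to\beta_0$ locally uniformly on $(0,\bar r]$, we have $\rho_k\to0$. Then Step~2 gives $\beta_k(\rho_k)\to0$ along a subsequence, a contradiction.

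Step~2 therefore applies to every sequence $\rho_k\to0$. By boundary regularity, the convergence there holds in $C^2$ up to the boundary on $\frac12\le\abs x\le2$, once the angular variable is rescaled to a fixed interval. Consequently, for large $k$,
\[
\varphi_k>0\ \text{in }\Omega_k\qquad\text{and}\qquad\partial_\nu^2\varphi_k>0\ \text{on }\partial\Omega_k\setminus\{0\}.
\]
Indeed, suppose that this fails at points $x_k$. If $x_k\to0$ along a subsequence, then Step~2 with $\rho_k=\abs{x_k}$ contradicts \eqref{eq:profile}. If not, we contradict $\varphi_0\succeq d^2$.

Fix such a $k$. Iterating \eqref{eq:cornerdoubling} gives $\norm{\varphi_k}_{L^2(U_r)}\ge c_kr^{2+\mu(\omega)+\gamma/2}$ for small $r$. By \ref{K1} with $\sigma=1+\mu(\omega)+\gamma$, the coefficient of $u_\omega$ in the expansion of $\varphi_k$ is non-zero. Lemma~\ref{lem:cornercrit} now applies to $\Omega_k$.
\end{proof}

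\appendix

\section{Local estimates}\label{app}

On a bounded Lipschitz domain, Hardy's inequality \cite[Section~1.4.4]{Grisvard} reads
\begin{equation}\label{eq:hardy}
\sum_{j\le m}\norm{d^{j-m}\nabla^jv}_2\le C\norm v_V\qquad(v\in V).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
(a) The function $v$ and its derivatives vanish on a fixed proportion of $U_r(z)$, so Poincar\'e's inequality can be applied $m$ times.

(b) Rescale $U_r(z)$ to $U_1$. For $\frac12\le s<t\le1$, let $\chi$ be a cut-off function between $U_s$ and $U_t$. In each term of $\pair{L(\chi v),\chi v}-\pair{Lv,\chi^2v}$, one factor contains fewer than $m$ derivatives of $v$. So G\aa rding's inequality gives
\[
\norm v_{H^m(U_s)}^2\le C(t-s)^{-2m}\norm v_{H^m(U_t)}\norm v_{H^{m-1}(U_t)}+C\norm f_\infty\norm v_{L^1(U_1)}.
\]
We interpolate $H^{m-1}(U_t)$ between $H^m(U_t)$ and $L^1(U_t)$, use Young's inequality, and absorb the $H^m$ norm by the usual iteration in $s$ and $t$. In the original variables, the result is
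\[
\norm v_{z,r/2}^2\le C[v]_{z,r}\big([v]_{z,r}+r^{2m}\norm f_\infty\big).
\]
This gives the first claim. If $f$ is constant, test the equation with a bump function on a ball of radius $cr$ in $\Omega\cap U_{r/2}(z)$. This gives $r^{2m}\abs f\le C\norm v_{z,r/2}$, and inserting it above gives the last claim.

(c) We have
\[
\int_\Omega\frac{d(x)^md(y)^m}{D(x,y)^{n+2m}}\dd y\le d(x)^m\int_{\R^n}\frac{\dd y}{(d(x)+\abs{x-y})^{n+m}}\le C.
\]
So Schur's test and \eqref{eq:hardy} give $\norm B_{V\to V'}\le C\eps$. For the local estimate, take a cut-off function $\chi$ between $U_{3r/4}(z)$ and $U_r(z)$. The global bound and (a) control $\pair{B(\chi v),w}$. Only the kernel contributes to $\pair{B((1-\chi)v),w}$, and $D(x,y)\ge\abs{y-z}/3$ on the region of integration. We sum over dyadic annuli and use (a).

(d) For $x'\in U_{d(x)/2}(x)$ we have $D(x',y)\ge c(d(x)+\abs{y-z})$. Both claims thus follow from (a).

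(e) This is the interior Calder\'on--Zygmund estimate; compare \cite{DK}. If $L_0$ is the principal part of $L$ frozen at a point, then $L_0+1\colon W^{m,p}(\R^n)\to W^{-m,p}(\R^n)$ is invertible by Mikhlin's theorem, with bounds that are uniform in the point and in $p\in[2,2n]$. By a Neumann series, this persists, with consistent inverses, under small $L^\infty$ changes of the coefficients. On balls of a fixed small radius, the principal part of $\widetilde L$ is such a change of $L_0$. After localisation, the commutators and lower-order terms gain one derivative, so finitely many applications of Sobolev's embedding raise the exponent from $2$ to $p$.
\end{proof}

\end{document}
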